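\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{titlesec,geometry,lmodern}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}
\titleformat*{\subsection}{\itshape\mdseries}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sT}{\mathscr T}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
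\newcommand{\sA}{\mathscr A}
\newcommand{\sM}{\mathscr M}
\newcommand{\rH}{\mathrm H}
\newcommand{\rE}{\mathrm E}
\newcommand{\rR}{\mathrm R}
\newcommand{\dd}{\mathrm d}
\newcommand{\con}{\mathbin{\lrcorner}}
\newcommand{\RsHom}{\mathrm R\mathscr H\!\mathit{om}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\title{Non-degeneration of Ext spectral sequences\\ for complex Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth Lagrangians $L$ in projective hyperkähler varieties for which $\Ext^*(\sO_L,\sO_L)$ is strictly smaller than $\rH^*(L,\C)$. This disproves the degeneration theorems of \cite{M1}. The examples come from a formula for the second differential of the local-to-global $\Ext$ spectral sequence, valid for all vector bundles on all locally complete intersections. In the examples, this differential is the Koszul differential of the variation of Hodge structure of $L$. For square roots of the relative canonical bundle we prove degeneration in the coisotropic setting proposed by Cautis.
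\end{abstract}

\subsection{Introduction.}
Let $i:L\hookrightarrow X$ be a smooth Lagrangian in a projective hyperkähler variety. Every line bundle $\sL$ on $L$ has a local-to-global spectral sequence
\begin{equation}\label{ss}
\rE_2^{p,q}=\rH^p(L,\Omega_L^q)\ \Rightarrow\ \Ext^{p+q}(i_*\sL,i_*\sL).
\end{equation}
It degenerates precisely when the self-extensions of $i_*\sL$ have the dimensions of the cohomology of $L$. The three main theorems of Mladenov's paper \cite{M1} assert degeneration when $\dd_2$ kills the Kähler class, when $\sL$ extends to first order, and when $\sL$ is a rational power of $K_L$. Each of them covers $\sL=\sO_L$. Our first result shows that all three fail.

\begin{theorem}\label{A}
Let $S$ be a K3 surface with $\Pic(S)=\Z H$, where $H$ is ample, and let $C\in|H|$ be a general curve, of genus $g\ge2$. Fix coprime integers $r\ge2$ and $d$. Let $X$ be the moduli space of stable sheaves on $S$ with Mukai vector $(0,rH,d+r(1-g))$, a projective hyperkähler variety. Let $L\subset X$ be the smooth Lagrangian of stable bundles of rank $r$ and degree $d$ on $C$.
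\begin{enumerate}
\item We have $\dim\Ext^3(i_*\sO_L,i_*\sO_L)=b_3(L)-g$, although $\dd_2$ kills every Kähler class.
\item If $c_1(\sL)=s\,c_1(K_L)$ with $s\ne\frac12$, then $\dd_2\neq0$ in \eqref{ss}.
\item If $g=r=2$, so that $\dim X=10$, then
\begin{align*}
\sum_k\dim\Ext^k(i_*\sO_L,i_*\sO_L)\,t^k&=(1+t)^4(1+t^2+2t^3+t^4+t^6),\\
\sum_k b_k(L)\,t^k&=(1+t)^4(1+t^2+4t^3+t^4+t^6).
\end{align*}
\end{enumerate}
\end{theorem}

The proof rests on a computation of $\dd_2$ that needs no symplectic form. For a vector bundle $\sV$ on a locally complete intersection $Z\subset X$ with normal bundle $\sN$, let $\alpha_\sV\in\Ext^2(\sV,\sV\otimes\sN^\vee)$ be the obstruction to extending $\sV$ to the first infinitesimal neighbourhood of $Z$.

\begin{theorem}\label{B}
Let $i:Z\hookrightarrow X$ be a locally complete intersection, and let $\sE,\sF$ be vector bundles on $Z$. In the spectral sequence
\[
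\rE_2^{p,q}=\rH^p(Z,\sE^\vee\otimes\sF\otimes\wedge^q\sN)\ \Rightarrow\ \Ext^{p+q}(i_*\sE,i_*\sF)
\]
we have
\[
\dd_2=\pm\tfrac12\big(\alpha_\sF-\alpha_{\sE^\vee}-\alpha_{\det\sN}\big)\con(-),
\]
where $\sN^\vee$ acts on $\wedge^q\sN$ by contraction and the sign depends only on $p$, $q$ and the codimension. In particular, if $\sE=\sF=\sL$ is a line bundle, then $\pm\dd_2$ is contraction with the single class
\[
\alpha_\sL-\tfrac12\alpha_{\det\sN}\in\rH^2(Z,\sN^\vee).
\]
\end{theorem}

On a Lagrangian, a holomorphic $1$-form $\eta$ is a normal vector field. It therefore has a Kodaira--Spencer class $\kappa(\eta)\in\rH^1(L,\sT_L)$, and the formula can be read in terms of periods.

\begin{theorem}\label{Cthm}
Let $L$ be a smooth Lagrangian in a smooth symplectic variety $X$, and let $\sL\in\Pic(L)$. Suppose that
\[
c_1(\sL)-\tfrac12c_1(K_L)=i^*\gamma+\sum_j a_j\cup\eta_j
\]
with $\gamma\in\rH^1(X,\Omega^1_X)$, $a_j\in\rH^1(L,\sO_L)$ and $\eta_j\in\rH^0(L,\Omega^1_L)$. Then in \eqref{ss}
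\[
\dd_2(x)=\pm\sum_j a_j\cup\big(\kappa(\eta_j)\con x\big).
\]
\end{theorem}

The paper \cite{M1} ends with a question, suggested by Cautis, about degeneration for coisotropic subvarieties. By Theorem \ref{A} the answer is negative for the structure sheaf. It is positive for the twist singled out by Theorem \ref{B}.

\begin{theorem}\label{D}
Let $i:Z\hookrightarrow X$ be a coisotropic submanifold of a holomorphic symplectic manifold. Assume that its characteristic leaves are the fibres of a smooth projective morphism $\pi:Z\to B$. If $\sL^{\otimes2}\cong K_{Z/B}$, then
\[
\rE_2^{p,q}=\rR^p\pi_*\Omega^q_{Z/B}\ \Rightarrow\ \rR^{p+q}\pi_*(\sL^\vee\otimes i^!i_*\sL)
\]
degenerates on $\rE_2$.
\end{theorem}

\subsection{Method of proof.}
By duality, $\RsHom(i_*\sE,i_*\sF)$ is a shift of a derived tensor product $i_*\sV\otimes i_*\sW$. The projection formula can be applied to either factor, which gives two expressions for $\dd_2$. Both contain the Postnikov classes of $i^*i_*\sO_Z$, but with opposite signs. Their average is the formula of Theorem \ref{B}.

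The Lagrangian of Theorem \ref{A} has an étale cover $Y\times J$, where $J$ is the Jacobian of $C$ and $Y$ is Fano with $b_2(Y)=1$. An ample class on $X$ restricts nontrivially to both factors, whereas $K_L$ is trivial along $J$. Modulo classes from $X$, the canonical class is therefore a nonzero multiple of a polarisation of $J$, and Theorem \ref{Cthm} applies. Finally $\rH^3(Y)\cong\rH^1(C)(-1)$, and this Hodge structure varies as $C$ moves in $S$.

Theorem \ref{D} is proved by quantising $Z$ as a Lagrangian in $X\times B$ and comparing ranks over $B$.

\subsection{Generality.}
Theorem \ref{B} holds for schemes of finite type over any field of characteristic $0$. Neither $Z$ nor $X$ has to be smooth or proper. The other results are over $\C$, and Theorem \ref{D} is proved in the analytic category. We do not determine the higher differentials in general.

\subsection{Context.}
The comparison of $\Ext^*(i_*\sO_L,i_*\sO_L)$ with $\rH^*(L,\C)$ goes back at least to Leung \cite{Le}. Its counterpart in Floer theory is a theorem of Solomon and Verbitsky \cite{SV}. For $\sL=K_L^{1/2}$, Mladenov \cite{M2} gave a second proof of degeneration, using deformation quantisation. That result is unaffected by our examples. It is the case of Theorem \ref{D} in which $B$ is a point, and our proof adapts its method. Theorem \ref{A} shows that no other exponent can replace $\frac12$.

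Degeneration is also known under additional hypotheses. Leung, Xie and Yau \cite{LXY} treat split conormal sequences, and \cite{M3} gives a criterion when the Hodge algebra of $L$ is generated by the rows $q\le1$. In our examples the failure occurs on generators in the row $q=2$.

The classes $\alpha_\sV$ and their relation to $i^*i_*\sV$ are due to Huybrechts--Thomas \cite{HT} and Arinkin--Căldăraru \cite{AC}. They are used in \cite{M1} to describe $\dd_2$ on certain rows. Nonzero differentials for general submanifolds were studied by Katz and Sharpe \cite{KSh}. The combination $c_1(\sL)-\frac12c_1(K_L)$ is familiar from the Freed--Witten anomaly and from the quantisation criterion of \cite{BGKP}. The Lagrangians we use are classical: they are components of the nilpotent cones studied by Donagi, Ein and Lazarsfeld \cite{DEL}.

\subsection{Plan of paper.}
In \S\ref{s1} we prove Theorem \ref{B}. In \S\ref{s2} we specialise to Lagrangians and prove Theorems \ref{Cthm} and \ref{A}. In \S\ref{s3} we show that the $\Ext$ groups of $\sO_L$ can jump in smooth families, and we prove Theorem \ref{D}.

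\section{General results}\label{s1}

\subsection{Notation.}
Throughout this section $i:Z\hookrightarrow X$ is a closed embedding, locally defined by a regular sequence of length $c$, with normal bundle $\sN$. Pullbacks and tensor products are derived. For a bounded complex $P$ we put
\[
\gr P=\bigoplus_j\sH^j(P)[-j].
\]
The triangles $\sH^{j-1}(P)[1-j]\to\tau^{[j-1,j]}P\to\sH^j(P)[-j]$ have connecting morphisms, whose sum we denote by
\[
\delta_P:\gr P\to\gr P[1].
\]
This morphism is natural in $P$. It commutes with $i_*$ and with tensoring by a vector bundle. It induces the differential $\dd_2$ of the hypercohomology spectral sequence of $P$, up to a sign depending only on the bidegree. Tensor products of morphisms follow the Koszul sign rule.

\subsection{Homological algebra.}

\begin{lemma}\label{leibniz}
Let $P,Q$ be bounded complexes on $Z$ with locally free cohomology sheaves. Then $\gr(P\otimes Q)=\gr P\otimes\gr Q$, and $\delta_{P\otimes Q}=\delta_P\otimes1+1\otimes\delta_Q$.
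\end{lemma}

\begin{proof}
Using flat resolutions and mapping cylinders, represent the canonical filtrations of $P$ and $Q$ by termwise split filtrations on bounded above complexes of flat sheaves. After choosing splittings, each differential is a sum $\partial_0+\partial_1+\cdots$, where $\partial_m$ lowers the filtration index by $m$. The component $\partial_1$ represents $\delta$.

The $j$th graded piece of the product filtration is $\bigoplus_{a+b=j}\sH^a(P)\otimes\sH^b(Q)[-j]$. It is concentrated in degree $j$, because the cohomology sheaves are flat. Hence the product filtration is the canonical filtration of $P\otimes Q$. The component of its differential that lowers the index by one is $\partial_1\otimes1+1\otimes\partial_1$.
\end{proof}

Put $\Lambda=\bigoplus_k\wedge^k\sN^\vee[k]$. For a vector bundle $\sV$ on $Z$, local Koszul resolutions give the canonical identification
\[
\gr(i^*i_*\sV)=\sV\otimes\Lambda.
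\]
We write $\delta_\Lambda:\Lambda\to\Lambda[1]$ for $\delta_{i^*i_*\sO_Z}$.

\begin{definition}
The class $\alpha_\sV:\sV\to\sV\otimes\sN^\vee[2]$ is the restriction of $\delta_{i^*i_*\sV}$ to $\sH^0=\sV$. We use the same symbol for its $\Lambda$-linear extension $\sV\otimes\Lambda\to\sV\otimes\Lambda[1]$, and for the tensor product of this with an identity map.
\end{definition}

This is the obstruction class of the introduction \cite{AC,HT}.

\begin{lemma}\label{module}
For vector bundles $\sV,\sW$ on $Z$ we have
\[
\delta_{i^*i_*\sV}=\alpha_\sV+1\otimes\delta_\Lambda,\qquad
\alpha_{\sV\otimes\sW}=\alpha_\sV+\alpha_\sW.
\]
\end{lemma}

\begin{proof}
Apply $i^*$ to the truncation map $i_*\sV\otimes i_*\sW\to i_*(\sV\otimes\sW)$. This gives
\[
\mu:i^*i_*\sV\otimes i^*i_*\sW\to i^*i_*(\sV\otimes\sW).
\]
Locally $\mu$ is induced by the multiplication of a Koszul complex, so $\gr\mu$ is the exterior product on $\Lambda$. By naturality and Lemma \ref{leibniz},
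\[
\delta\circ\gr\mu=\gr\mu\circ(\delta\otimes1+1\otimes\delta).
\]
For the first formula, take $\sW=\sO_Z$ and restrict this identity to $\sH^0(i^*i_*\sV)\otimes\Lambda$, on which $\gr\mu$ is the identity. For the second, restrict it to $\sH^0\otimes\sH^0$.
\end{proof}

Now consider $T=i_*\sV\otimes i_*\sW$. The projection formula gives isomorphisms $T\cong i_*(\sV\otimes i^*i_*\sW)$ and $T\cong i_*(i^*i_*\sV\otimes\sW)$. We denote the two resulting identifications, in this order, by
\[
\phi,\phi':\gr T\xrightarrow{\ \sim\ }i_*(\sV\otimes\sW\otimes\Lambda).
\]

\begin{proposition}\label{swap}
On $\sH^{-k}(T)$ we have $\phi'=(-1)^k\phi$. Moreover, in the derived category of $X$,
\[
\phi\,\delta_T\,\phi^{-1}=\tfrac12\,i_*(\alpha_\sW-\alpha_\sV).
\]
\end{proposition}

\begin{proof}
The first assertion concerns maps of sheaves, so it is local and we may take $\sV=\sW=\sO_Z$. Let $K$ be the Koszul complex of a regular sequence $f_1,\dots,f_c$ defining $Z$. Then $T=K\otimes K$, with generators $e'_j$ from the first factor and $e''_j$ from the second. Its cohomology is the exterior algebra over $\sO_Z$ on the classes $e''_j-e'_j$.

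The map $\phi$ is induced by the augmentation of the first factor, so it sends $e''_j-e'_j$ to $[f_j]\in\sN^\vee$. The map $\phi'$ is induced by the augmentation of the second factor, so it sends this class to $-[f_j]$. Both maps are multiplicative, which proves the first assertion.

By Lemma \ref{module},
\[
\phi\,\delta_T\,\phi^{-1}=i_*(\alpha_\sW+1\otimes\delta_\Lambda),\qquad
\phi'\,\delta_T\,\phi'^{-1}=i_*(\alpha_\sV+1\otimes\delta_\Lambda).
\]
Since $\delta_T$ raises $k$ by one, the first assertion gives $\phi'\delta_T\phi'^{-1}=-\phi\,\delta_T\phi^{-1}$. Subtract the two equations and divide by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The sheaf $i_*\sE$ is a perfect complex, and by Grothendieck duality its dual is $i_*(\sE^\vee\otimes\det\sN)[-c]$. Therefore
\begin{equation}\label{dual}
\RsHom(i_*\sE,i_*\sF)\cong i_*(\sE^\vee\otimes\det\sN)\otimes i_*\sF\,[-c].
\end{equation}
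Take $\sV=\sE^\vee\otimes\det\sN$ and $\sW=\sF$. Then $\phi$ identifies the $q$th cohomology sheaf of \eqref{dual} with
\[
\sE^\vee\otimes\sF\otimes\det\sN\otimes\wedge^{c-q}\sN^\vee\cong\sE^\vee\otimes\sF\otimes\wedge^q\sN.
\]
By the self-duality of the Koszul complex, this is the usual identification up to a sign depending on $q$ and $c$. Up to a sign of the same kind, it turns exterior multiplication by $\sN^\vee$ into contraction. The theorem now follows from Proposition \ref{swap} and the additivity of $\alpha$.
\end{proof}

\begin{corollary}
If $\sE=\sF=\sL$ and $\sL^{\otimes2}\cong\det\sN$, then $\dd_m=0$ for every even $m$.
\end{corollary}

\begin{proof}
The two factors in \eqref{dual} are now equal. By Proposition \ref{swap}, exchanging them gives an automorphism of the spectral sequence that acts on row $q$ by $(-1)^{c-q}$. It commutes with $\dd_m$, which lowers $q$ by $m-1$.
\end{proof}

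For $\sE=\sF=\sO_Z$ the spectral sequence is multiplicative for the Yoneda product, and the product on $\rE_2$ is the cup product of $\bigoplus\rH^p(Z,\wedge^q\sN)$. We will combine this standard fact with the following lemma.

\begin{lemma}\label{bottom}
For $\sE=\sF=\sO_Z$, every differential with target in the row $q=0$ vanishes. Consequently the subalgebra of $\rE_2$ generated by the rows $q\le1$ consists of permanent cycles, and $\dd_m$ vanishes on the row $q=2$ for all $m\ge3$.
\end{lemma}

\begin{proof}
The surjection $\sO_X\to i_*\sO_Z$ induces a morphism $\RsHom(i_*\sO_Z,i_*\sO_Z)\to i_*\sO_Z$, which is left inverse to the inclusion of $\sH^0$. So the edge maps $\rH^p(Z,\sO_Z)\to\Ext^p(i_*\sO_Z,i_*\sO_Z)$ are injective. This is the first assertion. The others follow from the bidegrees of the differentials and the Leibniz rule.
\end{proof}

\section{Applications}\label{s2}

\subsection{The absolute case.}
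Suppose that $Z$ and $X$ are smooth. The conormal sequence has connecting maps
\[
\partial:\rH^p(Z,\Omega^1_Z)\to\rH^{p+1}(Z,\sN^\vee).
\]
By \cite{AC,HT}, the class $\alpha_\sV$ is the composite of the Atiyah class of $\sV$ with the extension class of the conormal sequence. For a line bundle this says, up to a universal sign,
\begin{equation}\label{ht}
\alpha_\sL=\partial\,c_1(\sL),
\end{equation}
where $c_1(\sL)\in\rH^1(Z,\Omega^1_Z)$ is defined by $\dd\log$.

\begin{proof}[Proof of Theorem \ref{Cthm}]
The symplectic form identifies the conormal sequence of $L$ with its normal sequence
\[
0\to\sT_L\to i^*\sT_X\to\sN\to0.
\]
Under the resulting isomorphisms $\Omega_L^1\cong\sN$ and $\sN^\vee\cong\sT_L$, the map $\partial$ on $\rH^0(L,\Omega^1_L)$ becomes the Kodaira--Spencer map $\kappa$.

Since $\det\sN\cong K_L$, Theorem \ref{B} and \eqref{ht} show that $\pm\dd_2$ is contraction with
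\[
\partial\big(c_1(\sL)-\tfrac12c_1(K_L)\big)\in\rH^2(L,\sT_L).
\]
The class $i^*\gamma$ lifts to $\rH^1(L,i^*\Omega^1_X)$, so $\partial$ kills it. Connecting maps commute with the action of $\rH^*(L,\sO_L)$ in the graded sense. Hence the displayed class is $\pm\sum_ja_j\cup\kappa(\eta_j)$.
\end{proof}

\subsection{Bundles on a curve in a K3 surface.}\label{setup}
Let $(S,H)$ be a polarised K3 surface and $C\in|H|$ a smooth curve of genus $g\ge2$. Fix coprime $r\ge2$ and $d$, and put $\chi=d+r(1-g)$. We assume one of the following:
\begin{itemize}
\item $\Pic(S)=\Z H$;
\item $S$ is a double plane branched along a smooth sextic, $H$ is the pullback of a line, and $r=2$.
\end{itemize}
In both cases every semistable sheaf with Mukai vector $v=(0,rH,\chi)$ is stable. In the first case this is because $r$ and $\chi$ are coprime. In the second, the Hilbert polynomial is $4m+\chi$ with $\chi$ odd. By \cite{Mu,Y}, the moduli space $X$ of these sheaves is a projective hyperkähler variety of dimension $v^2+2=2n$, where $n=r^2(g-1)+1$.

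Let $L$ be the moduli space of stable bundles of rank $r$ and degree $d$ on $C$. It is smooth and projective of dimension $n$. Pushing forward to $S$ defines a morphism $i:L\to X$. It is injective on points and on tangent spaces, so it is a closed embedding. Mukai's symplectic form is the trace of the Yoneda product. On $\Ext^1_C(E,E)$ this product factors through $\Ext^2_C(E,E)=0$, so $L$ is Lagrangian.

Let $Y\subset L$ be the locus of bundles with a fixed determinant, and let $J=\Pic^0(C)$. Tensor product defines a finite étale cover $\tau:Y\times J\to L$. We use three classical facts, all with rational coefficients.
\begin{itemize}
\item[(a)] The variety $Y$ is Fano, $\rH^1(Y)=0$, and $\rH^2(Y)$ is spanned by $c_1(K_Y)$ \cite{R}.
\item[(b)] The pullback $\tau^*:\rH^*(L)\to\rH^*(Y)\otimes\rH^*(J)$ is an isomorphism \cite{HN,AB}.
\item[(c)] The Künneth component in $\rH^3(Y)\otimes\rH^1(C)$ of the second Chern class of the universal endomorphism bundle induces an isomorphism of Hodge structures $\rH^1(C)(-1)\cong\rH^3(Y)$ \cite{NR}.
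\end{itemize}
We suppress $\tau^*$ from the notation.

Let $U\subset|H|$ be a small ball of smooth curves $C_u$, centred at $C=C_0$. Choose a holomorphic family of line bundles of degree $d$ on them. We obtain smooth families $L_u$, $Y_u$, $J_u$ over $U$, with every $L_u$ contained in the same $X$. The maps in (b) and (c) are defined in families, so they are isomorphisms of variations of Hodge structure.

For $\xi\in T_0U$, write $\nabla_\xi$ for the graded Gauss--Manin operator on the Hodge cohomology of any of these families. By Griffiths \cite{G}, it is contraction with the Kodaira--Spencer class of $\xi$. Let $\rho$ be the rank of the differential at $0$ of the period map of the curves $C_u$.

\begin{lemma}\label{normal}
The map $\nu:T_0U\to\rH^0(L,\sN)$ defined by the family $L_u\subset X$ is an isomorphism.
\end{lemma}

\begin{proof}
The source is $\rH^0(C,\sN_{C/S})=\rH^0(C,K_C)$, and the target is $\rH^0(L,\Omega_L^1)=\rH^0(J,\Omega^1_J)$. Both have dimension $g$.

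The Fitting support defines a morphism $X\to|rH|$, which contracts $L_u$ to the point $rC_u$. Along $L$, its differential factors through $\sN$ and takes $\nu(\xi)$ to the derivative of $u\mapsto rC_u$ in the direction $\xi$. The map $u\mapsto rC_u$ is an immersion, so $\nu$ is injective.
\end{proof}

The next lemma uses the symmetry of the Donagi--Markman cubic \cite{DM}, which is elementary for curves.

\begin{lemma}\label{cubic}
The common kernel of the maps $\nabla_\xi:\rH^0(C,K_C)\to\rH^1(C,\sO_C)$, for $\xi\in T_0U$, has dimension $g-\rho$. The sum of their images has dimension $\rho$.
\end{lemma}

\begin{proof}
Let $e\in\rH^1(C,K_C^{-2})$ be the class of the normal sequence of $C\subset S$. Identify $T_0U$ with $\rH^0(C,K_C)$. The Kodaira--Spencer class of $\xi$ is then $e\xi$, so for $\varphi,\psi\in\rH^0(C,K_C)$ we have
\[
\langle\nabla_\xi\varphi,\psi\rangle=\int_Ce\,\xi\varphi\psi.
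\]
This trilinear form is symmetric. Its radical in the variable $\xi$ is the kernel of the differential of the period map. Its radical in $\varphi$ is the common kernel of the $\nabla_\xi$. Its radical in $\psi$ is the annihilator of the sum of their images.
\end{proof}

\begin{proposition}\label{koszul}
Let $\sL\in\Pic(L)$ satisfy $c_1(\sL)=s\,c_1(K_L)$ with $s\neq\frac12$. There are bases $a_1,\dots,a_g$ of $\rH^1(J,\sO_J)$ and $\xi_1,\dots,\xi_g$ of $T_0U$ such that
\[
\dd_2=\pm\sum_{j=1}^ga_j\cup\nabla_{\xi_j}.
\]
The restriction of $\dd_2$ to the subspace $\rH^1(Y,\Omega^2_Y)\subset\rE_2^{1,2}$ has rank $\rho$.
\end{proposition}

\begin{proof}
Let $h$ be an ample class on $X$. Its pullback to $Y\times J$ is ample. By (a) and (b) we may therefore write
\[
i^*h=-\lambda\,c_1(K_Y)+\theta,
\]
with $\lambda>0$ and $\theta$ an ample class on $J$. Since $\tau$ is étale, $c_1(K_L)=c_1(K_Y)$. Thus
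\[
c_1(\sL)-\tfrac12c_1(K_L)=\frac{s-\frac12}{\lambda}\,(\theta-i^*h).
\]
An ample class on $J$ is a nondegenerate tensor in $\rH^1(J,\sO_J)\otimes\rH^0(J,\Omega^1_J)$. Hence $\lambda^{-1}(s-\frac12)\theta=\sum_ja_j\cup\eta_j$ for some bases $a_j$ and $\eta_j$. Put $\xi_j=\nu^{-1}(\eta_j)$, using Lemma \ref{normal}. The formula for $\dd_2$ is then Theorem \ref{Cthm}.

By (b) and (c), the operator $\nabla_\xi$ maps $\rH^1(Y,\Omega_Y^2)$ to $\rH^2(Y,\Omega^1_Y)$, and this map is identified with $\nabla_\xi:\rH^0(C,K_C)\to\rH^1(C,\sO_C)$. So for $\varphi\in\rH^1(Y,\Omega^2_Y)$,
\[
\dd_2\varphi=\pm\sum_ja_j\otimes\nabla_{\xi_j}\varphi\ \in\ \rH^1(J,\sO_J)\otimes\rH^2(Y,\Omega^1_Y)\subset\rE_2^{3,1}.
\]
The $a_j$ are linearly independent, so $\dd_2\varphi=0$ if and only if every $\nabla_{\xi_j}\varphi$ is zero. Now apply Lemma \ref{cubic}.
\end{proof}

\begin{proposition}\label{ext3}
We have $\dim\Ext^k(i_*\sO_L,i_*\sO_L)=b_k(L)$ for $k\le2$, and
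\[
\dim\Ext^3(i_*\sO_L,i_*\sO_L)=b_3(L)-\rho=\binom{2g}{3}+4g-\rho.
\]
\end{proposition}

\begin{proof}
The spaces $\rH^1(J)$ and $\rH^2(Y)$ lie in the rows $q\le1$. By Lemma \ref{bottom}, the subalgebra they generate consists of permanent cycles. By (a) and (b) it contains all classes of total degree at most $2$. This proves the first assertion, and shows that no nonzero differential arrives in total degree $3$.

In that degree we have
\[
\rH^3(L)=\rH^3(J)\oplus\big(\rH^1(J)\otimes\rH^2(Y)\big)\oplus\rH^2(Y,\Omega^1_Y)\oplus\rH^1(Y,\Omega^2_Y).
\]
The first three summands consist of permanent cycles. On the fourth, $\dd_2$ has rank $\rho$ by Proposition \ref{koszul} with $s=0$. Its kernel lies in the row $q=2$, so it survives to $\rE_\infty$ by Lemma \ref{bottom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first check that $\rho=g$ for general $C$. The system $|H|$ contains a curve whose only singularity is one node. For $g\ge3$, the bundle $H$ is very ample and we take a singular member of a Lefschetz pencil. For $g=2$, we take the preimage of a general tangent line to the branch sextic. This nodal curve is irreducible because $\Pic(S)=\Z H$. Its vanishing cycle is therefore nonzero in homology, and the monodromy on $\rH^1(C)$ is infinite. So the period map is not constant.

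Bakker \cite{Ba} proved that the period map of a Lagrangian fibration on an irreducible hyperkähler manifold is either constant or generically immersive. Applied to the relative compactified Jacobian over $|H|$, this gives $\rho=g$ for general $C$. (Non-degeneration alone needs only $\rho>0$.)

Part 1 now follows from Proposition \ref{ext3} and Lemma \ref{bottom}, since Kähler classes lie in the row $q=1$. Part 2 follows from Proposition \ref{koszul}.

For part 3, let $g=r=2$ and $\sL=\sO_L$. Then $Y$ is a threefold. By (a), (c) and Poincaré duality, its Poincaré polynomial is $1+t^2+4t^3+t^4+t^6$, and its even cohomology is generated by $\rH^2(Y)$. With (b), this gives the Betti numbers of $L$.

Put $A=\rH^1(J,\sO_J)$ and $A'=\rH^0(J,\Omega^1_J)$. We have
\[
\rE_2=\big(\rH^*(J)\otimes\rH^{\mathrm{ev}}(Y)\big)\oplus\big(\wedge^*A'\otimes Q\big),\qquad Q=\wedge^*A\otimes\rH^3(Y).
\]
The first summand consists of permanent cycles. On the second, $\dd_2$ is induced by a differential on $Q$, which has two possibly nonzero components:
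\[
\rH^1(Y,\Omega_Y^2)\to A\otimes\rH^2(Y,\Omega_Y^1),\qquad
A\otimes\rH^1(Y,\Omega_Y^2)\to\wedge^2A\otimes\rH^2(Y,\Omega_Y^1).
\]
The kernel of the first is the common kernel of the $\nabla_\xi$. The image of the second is $\wedge^2A$ tensored with the sum of their images. By Lemma \ref{cubic}, both components have rank $2$. Passing from $\rE_2$ to $\rE_3$ therefore lowers the Poincaré polynomial by
\[
(1+t)^2\cdot(2t^3+2t^4)(1+t)=2t^3(1+t)^4.
\]
The cohomology of $Q$ lies in the rows $q\le2$, so it consists of permanent cycles by Lemma \ref{bottom}. Hence $\rE_3$ is generated by permanent cycles, and $\rE_3=\rE_\infty$.
\end{proof}

\begin{remark}
The argument of \cite{M1} breaks at the following point. Let $\omega$ be a Kähler class and $x$ a primitive class of degree $k\le n$. One writes $\dd_2x=y+\omega z$ with $y,z$ primitive, and \cite{M1} deduces $z=0$ from $\omega^{n-k+1}x=0$. That relation gives only $\omega^{n-k+2}z=0$, which holds for every primitive class of degree $k-1$.

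The Lefschetz property and the Leibniz rule cannot force such a differential to vanish. On an abelian surface, contraction with a nonzero element of $\rH^2(\sT)$ is a nonzero derivation of bidegree $(2,-1)$, and it kills $\omega$ because $\rH^3(\sO)=0$.
\end{remark}

\begin{remark}
The relation $\lambda\,\partial c_1(K_Y)=\partial\theta$ expresses the Kodaira--Spencer classes of $Y$ through its canonical class. A relation of this kind underlies Hitchin's projectively flat connection \cite{H}. In that theory, too, $K_Y^{1/2}$ is the exceptional twist, known as the critical level.
\end{remark}

\section{Variants}\label{s3}

\subsection{The relative case.}
The relative degeneration statements of \cite{M1} fail already over a point. In a family, even the dimensions of the $\Ext$ groups can vary.

\begin{theorem}
There is a smooth projective family of hyperkähler tenfolds over a connected base, with a smooth family of Lagrangians $L$, in which $\dim\Ext^3(i_*\sO_L,i_*\sO_L)$ takes both values $10$ and $12$.
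\end{theorem}

\begin{proof}
Take as base the space of sextic forms $F(x,y,z)$ defining a smooth curve transverse to the line $z=0$. Let $S$ be the double plane $w^2=F$, and let $C$ be the preimage of this line. The construction of \S\ref{setup} with $r=2$ and $d=1$, carried out over this base, gives the family. By Proposition \ref{ext3}, the dimension in question is $12-\rho$.

For very general $F$ we have $\Pic(S)=\Z H$ and $\rho=2$. For $F=x^6+y^6+z^6$, the curves of $|H|$ near $C$ are
\[
w^2=x^6+y^6+(u_1x+u_2y)^6.
\]
This family is constant to first order at $u=0$, so $\rho=0$.
\end{proof}

\subsection{Coisotropic subvarieties.}
It is observed in \cite{M1} that $\sL^\vee\otimes i^!i_*\sL$ has no evident algebra structure. Our argument does not need one. We use the following facts about the canonical deformation quantisation $\sA_M$ of a holomorphic symplectic manifold $M$. This is a $\C[[\hbar]]$-algebroid, compatible with products, which is given in Darboux charts by the standard star product.
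\begin{itemize}
\item[(i)] Let $\sL$ be a square root of the canonical bundle of a smooth Lagrangian in $M$. There is a coherent $\sA_M$-module $\sM$ without $\hbar$-torsion such that $\sM/\hbar\sM\cong\sL$ (\cite{DS}; see also \cite{M2}). Such a module is locally unique up to isomorphism \cite{KS}.
\item[(ii)] Coherent $\sA_M$-modules are cohomologically complete. This property is preserved by $\RsHom(\sM,-)$ and by derived direct image. A bounded, cohomologically complete complex of $\sA_M$-modules has coherent cohomology if its derived reduction modulo $\hbar$ does \cite[\S\S1.5--1.6]{KS}.
\item[(iii)] In a Darboux chart, the stalks of $\sA_M$ are Noetherian local domains \cite[\S1.2]{KS}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{D}]
The symplectic form of $X$ restricts on $Z$ to the pullback of a symplectic form on $B$. The assertion is local on $B$. Shrinking $B$ and $X$, we may assume that $B$ is a Darboux ball.

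As a spectral sequence of sheaves, the one in the statement is obtained by applying $\rR\pi_*$ to the canonical filtration of $\RsHom(i_*\sL,i_*\sL)$, regarded as a complex on $Z$. Let $\pi^{-1}\sO_B$ act through the second argument, and put
\[
P=\rR\pi_*\RsHom(i_*\sL,i_*\sL).
\]
The terms $\rE_2^{p,q}$ are locally free, and their ranks for $p+q=k$ add up to the Betti number $b_k$ of a fibre of $\pi$. In particular, $P$ has coherent cohomology. Let $e_k$ be the generic rank of $\sH^k(P)$.

It suffices to prove that $e_k\ge b_k$ for all $k$. Indeed, the first nonzero differential would be a map of vector bundles. It would then be generically nonzero, and would force $e_k<b_k$ for some $k$.

Let $B^-$ denote $B$ with the opposite symplectic form. The map $(i,\pi)$ embeds $Z$ as a Lagrangian in $X\times B^-$, and $K_Z\cong K_{Z/B}$. By (i), $\sL$ has a quantisation $\sM$ on $X\times B^-$. We view $\sM$ as a sheaf on $Z$ with commuting actions of $\sA_X$ on the left and $\pi^{-1}\sA_B$ on the right. Define a complex of right $\sA_B$-modules by
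\[
\widetilde P=\rR\pi_*\RsHom_{\sA_X}(\sM,\sM).
\]

Near a point of $Z$, choose Darboux coordinates in which $X$ is open in $T^*\C^m\times B$, the submanifold $Z$ is given by $\zeta_1=\dots=\zeta_m=0$, and $\pi$ is the projection. Here $(x_j,\zeta_j)$ are the coordinates on $T^*\C^m$. By local uniqueness, $\sM\cong\sO_Z[[\hbar]]$, where $\zeta_j$ acts by $\hbar\,\partial/\partial x_j$ and the two copies of $\sA_B$ act by left and right star multiplication. As a left module,
\[
\sM\cong\sA_X\Big/\sum_j\sA_X\zeta_j.
\]
Its Koszul resolution identifies $\RsHom_{\sA_X}(\sM,\sM)$ locally with
\[
\big(\Omega^\bullet_{Z/B}[[\hbar]],\ \hbar\,\dd_{Z/B}\big).
\]

The right action gives a globally defined morphism $\pi^{-1}\sA_B\to\RsHom_{\sA_X}(\sM,\sM)$. By the relative Poincaré lemma, the cohomology sheaves of its cone are killed by $\hbar$. Since $\pi$ is proper and topologically trivial over the ball $B$, we obtain
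\begin{equation}\label{generic}
\sH^k(\widetilde P)[\hbar^{-1}]\cong\sA_B[\hbar^{-1}]^{\oplus b_k}.
\end{equation}

The local Koszul resolution also shows that the natural map from the derived reduction of $\widetilde P$ modulo $\hbar$ to $P$ is an isomorphism. By (ii), $\widetilde P$ has coherent cohomology.

Choose a point $b\in B$ at which all the $\sH^k(P)$ are free. By (iii), the stalk $\widetilde P_b$ has a minimal free resolution over $\sA_{B,b}$. Its term in degree $k$ has rank
\[
\dim\rH^k\big(P_b\otimes_{\sO_{B,b}}\C\big)=e_k.
\]
Tensor this resolution with the skew field of fractions of $\sA_{B,b}$, which is flat. By \eqref{generic}, the resulting complex has cohomology of dimension $b_k$ in degree $k$. Hence $b_k\le e_k$, as required.
\end{proof}

\end{document}
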